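\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ord}{ord}

\title{Exact structural analysis of delay differential-algebraic equations in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahrens and Unger extended the Pantelides algorithm to delay differential-algebraic equations (DDAEs) and proved that the extension terminates exactly for structurally nonsingular equations. Their algorithm can take exponential time, and its output can be wrong even for generic coefficients. We give a structural algorithm that runs in polynomial time and applies to nonlinear DDAEs of any order with any finite set of constant delays. The shifts and differentiations that it computes are sufficient for every variable if and only if a Jacobian test is passed. For generic equations they are also necessary, along every solution that passes the test. For $n$ first-order equations with one delay we obtain the sharp bounds of $n$ shifts and $\lfloor (n+1)^2/4\rfloor-1$ differentiations.

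\medskip
\noindent{\bf AMS(MOS) subject classification:} 34A09, 34K32, 65L80, 05C85
\end{abstract}

\section{Introduction}

This paper concerns delay differential-algebraic equations (DDAEs)
\begin{equation}\label{eq:DDAE}
F_i\Big(t,\big(x_j^{(p)}(t+h)\big)_{(j,h,p)\in\Theta_i}\Big)=0,\qquad i=1,\dots,n,\quad t\ge 0,
\end{equation}
with a history prescribed on $[-\tau,0]$, $\tau>0$. The finite sets
$\Theta_i\subseteq\{1,\dots,n\}\times[-\tau,0]\times\{0,\dots,\rho\}$, with $\rho\ge1$, form the \emph{structure} of the DDAE, and $F_i$ is smooth on $[0,\infty)\times\R^{\Theta_i}$. The delays need not be commensurate. The most studied special case is
\begin{equation}\label{eq:first}
F(t,x(t),\dot x(t),x(t-\tau))=0.
\end{equation}

The value of a solution at time $t$ can be affected by derivatives of the equations and by the equations at later times. Before solving a DDAE, one therefore wants to know which shifted and differentiated equations are needed. For linear systems this can be found out by row compressions or rank decisions \cite{Cam95,HaM16,TreU19}, and special nonlinear classes are treated in \cite{AscP95,CheGB22,Ung20}. For large models one would like to read the answer from the structure alone.

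For differential-algebraic equations (DAEs) without delay, this is done by the Pantelides algorithm \cite{Pan88} and by Pryce's $\Sigma$-method \cite{Pry01}, whose ideas go back to Jacobi \cite{Oll21}. Ahrens and Unger extended the Pantelides algorithm to \eqref{eq:first}. Their main result \cite[Theorem~5.1]{AhrU20} says that the extension terminates if and only if the DDAE is structurally nonsingular. It gives neither a running time nor a guarantee on the output. The algorithm runs through all so-called connections, which Collin \cite{Col22} identified with the arborescences of a digraph, and there can be exponentially many. It can also miss derivatives on which the solution depends \cite[Example~5.5]{AhrU20}. The construction of a success check is left open in \cite{AhrU20}, and a first step towards one is taken in \cite{AhrU21}.

We replace that algorithm and strengthen the termination theorem to a theorem on running time, correctness and minimality (Theorem~\ref{thm:main}). The contributions are as follows.
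\begin{enumerate}
\item Algorithm~\ref{alg} handles every system \eqref{eq:DDAE} in polynomial time. If the system is structurally singular, we show that no shifts and differentiations suffice.
\item A test on one $n\times n$ Jacobian is necessary and sufficient for the validity of the output. It also justifies a method of steps (Proposition~\ref{prop:steps}).
\item For generic equations, and along every solution that passes the test, the output is the least sufficient collection of shifted and differentiated equations.
\item For \eqref{eq:first} we find the largest possible numbers of shifts and differentiations (Theorem~\ref{thm:bounds}). The second is quadratic in $n$, whereas it is linear for DAEs.
\end{enumerate}
We define sufficiency by the dependence of the solution on the equations, without reference to an algorithm. One could instead ask for the fewest differentiations that produce a DAE of index at most one for $x(t)$, with derivatives of the past available for free. Theorem~\ref{thm:NP} shows that this problem is NP-hard.

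Several ingredients are borrowed. The transversal, offsets and Jacobian are those of \cite{Pry01}, with orders replaced by lexicographically ordered pairs. Giving shifts priority over derivatives follows \cite{Cam95,AhrU20}. Reading generic properties from a graph is standard for structured linear systems \cite{Mur00}. The labeling step is a bicriteria path algorithm as in \cite{Mar84}, and the oscillatory test functions follow \cite{Lax57}.

\paragraph*{Notation}
We write $(\Delta_\eta g)(t)=g(t+\eta)$, and $F[x]$ for the left-hand side of \eqref{eq:DDAE}. Pairs in $\R\times\mathbb Z$ are compared lexicographically, and $|\cdot|$ is the maximum norm. If $g$ vanishes on a left half-line and $q<0$, then $g^{(q)}$ is its $|q|$-fold integral from $-\infty$.

\section{Preliminary Results}

A \emph{solution} is a function $x\in C^\infty([-\tau,\infty);\R^n)$ with $F[x]=0$ on $[0,\infty)$. Let $\cY$ be the space of smooth $y\colon\R\to\R^n$ that vanish on $(-\infty,0]$, so that $x+y$ has the same history as $x$.

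An \emph{arc} from $i$ to $j$ is a tuple $e=(i,j,h,p)$ with $(j,h,p)\in\Theta_i$. Let $m$ be the number of arcs. Given a solution $x$, let $A_e(t)$ be the partial derivative of $F_i$ with respect to $\Delta_hx_j^{(p)}$ along $x$. The linearization at $x$ is
\[
(Ly)_i(t)=\sum_{e=(i,j,h,p)}A_e(t)\,y_j^{(p)}(t+h).
\]
We extend the $A_e$ smoothly to negative times. Nothing below depends on the extension.

A \emph{transversal} is a permutation $\pi$ such that there is an arc from $i$ to $\pi(i)$ for each $i$. The DDAE is \emph{structurally nonsingular} if a transversal exists. By Hall's theorem, this means that no subset of the equations contains fewer unknowns $x_j$ than equations, which is the condition in \cite[Theorem~5.1]{AhrU20}.

The next definition refines the perturbation index \cite{HaiLR89} by keeping track of individual equations and of shifts.

\begin{definition}\label{def:array}
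An \emph{array} is a family $\theta_i(\ell)\in[-\infty,\infty)$, $1\le i\le n$, $\ell\in\N_0$, that is nonincreasing in $\ell$ and tends to $-\infty$. It stands for the equations $\Delta_\vartheta F_i^{(\ell)}$ with $\vartheta\le\theta_i(\ell)$. Arrays are compared entrywise. We put
\[
\|f\|_{\theta,T}=\max\big(\{0\}\cup\{|f_i^{(\ell)}(t)| : 1\le i\le n,\ \ell\in\N_0,\ 0\le t\le T+\theta_i(\ell)\}\big).
\]
A \emph{target} $\cT$ is a finite nonempty set of variables $\Delta_\eta x_j^{(p)}$ with $\eta\in\R$, $p\in\N_0$. The array $\theta$ is \emph{sufficient for $\cT$ at the solution $x$} if for every $T_*$ there are $C,\eps>0$ and $N\in\N$ such that
\begin{equation}\label{eq:suff}
|y_j^{(p)}(T+\eta)|\le C\,\|F[x+y]\|_{\theta,T}
\end{equation}
for all $\Delta_\eta x_j^{(p)}\in\cT$, all real $T\le T_*$, and all $y\in\cY$ with $\|y\|_{C^N[0,N]}\le\eps$.
\end{definition}

The basic target is $\cT_x=\{x_1,\dots,x_n\}$. An array shifts $F_i$ by $\theta_i(0)$, and its \emph{number of differentiations} of $F_i$ is the largest $\ell$ with $\theta_i(\ell)\ge0$. Negative entries record the smoothness that is required at earlier times.

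The seminorm $\|\cdot\|_{\theta,T}$ involves finitely many derivatives on a compact interval. Replacing $y$ by $\kappa y$ in \eqref{eq:suff} and letting $\kappa\to0$, we see that sufficiency implies
\begin{equation}\label{eq:lin}
|y_j^{(p)}(T+\eta)|\le C\,\|Ly\|_{\theta,T}\qquad\text{for all }y\in\cY,\ T\le T_*.
\end{equation}
After doubling $C$, this also holds for complex-valued $y$.

We will use the following form of the product rule.

\begin{lemma}\label{lem:leibniz}
Let $q\in\mathbb Z$, and let $A,g$ be smooth with $g=0$ on $(-\infty,0]$. For $t\le t_*$ we have
\[
|(Ag)^{(q)}(t)-A(t)g^{(q)}(t)|\le C\int_{-\infty}^t|g^{(q)}|,
\]
where $C$ depends only on $q$, $t_*$ and a bound for $\|A\|_{C^{|q|}[0,t_*]}$.
\end{lemma}

\begin{proof}
For $q\ge0$, apply the Leibniz rule and write the lower derivatives of $g$ as iterated integrals of $g^{(q)}$. For $q=-k<0$, put $G=g^{(-k)}$ and integrate by parts $k$ times in
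\[
(Ag)^{(-k)}(t)=\int_0^t\frac{(t-t')^{k-1}}{(k-1)!}A(t')\,G^{(k)}(t')\,\mathrm dt'.
\]
The only boundary term that survives is $A(t)G(t)$.
\end{proof}

Finally, let $H\subseteq\R$ be the group generated by the shifts $h$ in \eqref{eq:DDAE}. It is free abelian of finite rank. We fix a basis, so that we can speak of cubes in $H$. For a cube $K$, let $K'$ consist of $K$ and all $\eta\pm h$ with $\eta\in K$ and $h$ a shift in \eqref{eq:DDAE}. Then
\begin{equation}\label{eq:cubes}
|K'|/|K|\to1\quad\text{as the side length of $K$ tends to infinity.}
\end{equation}

\section{The Labeling Algorithm for DDAEs}

\subsection{The Dependence Graph}

Suppose that \eqref{eq:DDAE} is structurally nonsingular. If $x_j$ occurs in $F_i$, let $\sigma_{ij}$ be the largest pair $(h,p)$ with $(j,h,p)\in\Theta_i$. Choose a transversal that maximizes $\sum_i\sigma_{i\pi(i)}$, and renumber the unknowns so that it is the identity. Write $\sigma_{jj}=(h_j,p_j)$.

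We regard $F_j$ as the equation for $\Delta_{h_j}x_j^{(p_j)}$. To obtain $\Delta_hx_j^{(p)}$ from it, we have to shift it by $h-h_j$ and differentiate it $p-p_j$ times, where a negative number means integration.

\begin{definition}
The \emph{dependence graph} has the vertices $1,\dots,n$ and the $m$ arcs defined above. The arc $e=(i,j,h,p)$ has \emph{shift} $\sh(e)=h-h_j$ and \emph{order} $\ord(e)=p-p_j$.
\end{definition}

Quantities attached to arcs are extended additively to walks, and empty walks are allowed.

\begin{lemma}\label{lem:cycles}
Every closed walk $Z$ satisfies $(\sh(Z),\ord(Z))\le(0,0)$.
\end{lemma}

\begin{proof}
A simple cycle that violates the inequality gives a transversal of larger value. Every closed walk decomposes into simple cycles.
\end{proof}

By Lemma~\ref{lem:cycles}, the following maxima exist and are attained on simple paths. First put
\[
a_i=\max\{-h_j+\sh(W): W\text{ is a walk from some $j$ to $i$}\},\qquad b_i=a_i+h_i.
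\]
The \emph{slack} of $e=(i,j,h,p)$ is $s(e)=a_j-a_i-\sh(e)\ge0$. Then put
\[
c_i=\max\{\ord(W): W\text{ ends in $i$ and }s(W)=0\},\qquad d_i=c_i+p_i,
\]
and $r(e)=\ord(e)+c_i-c_j$. The \emph{offsets} $a_i,b_i,c_i,d_i$ are nonnegative, and
\begin{equation}\label{eq:slack}
s(e)=b_j-a_i-h,\qquad r(e)=p+c_i-d_j,\qquad (-s(e),r(e))\le(0,0).
\end{equation}
Let $\delta$ be the least positive slack, or $\delta=1$ if there is none.

\begin{definition}\label{def:label}
A variable $\Delta_\eta x_j^{(p)}\in\cT$ and a walk $W$ from $j$ to $i$ generate the \emph{label}
\[
(i,\vartheta,q)=\big(i,\ \eta-h_j+\sh(W),\ p-p_j+\ord(W)\big).
\]
The \emph{level} of a triple $(i,\vartheta,q)$ is $(\vartheta-a_i,q-c_i)$. The \emph{structural array} of $\cT$ is
\begin{equation}\label{eq:theta}
\theta^{\cT}_i(\ell)=\max\big\{\vartheta : (i,\vartheta,q)\text{ is a label and }\max\{q,0\}\ge\ell\big\},\qquad\max\emptyset=-\infty.
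\end{equation}
\end{definition}

The label above has level $(\eta-b_j-s(W),\,p-d_j+r(W))$. A walk with $s(W)\le s_*$ has at most $s_*/\delta$ arcs of positive slack, and all its other arcs have $r(e)\le0$. Hence, above any lower bound for $\vartheta$, the labels have finitely many values of $\vartheta$, and their orders $q$ are bounded above. In particular, $\theta^\cT$ is a well-defined array.

For the \emph{leading variables} $\cT_*=\{\Delta_{b_j}x_j^{(d_j)}:1\le j\le n\}$ we get $\theta_i^{\cT_*}(\ell)=a_i$ for $\ell\le c_i$, and smaller entries for $\ell>c_i$. Without delays, $c$ and $d$ are the canonical offsets of \cite{Pry01}.

\subsection{The Success Check}

An arc is \emph{tight} if $s(e)=r(e)=0$. There is at most one tight arc from $i$ to $j$, and the loops $(j,j,h_j,p_j)$ are tight. The strong components of the graph of tight arcs are called \emph{blocks}. The \emph{system Jacobian} along $x$ is
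\[
J_{ij}(u)=\begin{cases}A_e(u+a_i)&\text{if $e$ is a tight arc from $i$ to $j$,}\\0&\text{if there is no such arc.}\end{cases}
\]
It is block triangular with respect to the blocks. We call $j$ \emph{active at $u$} if $u+b_j\ge0$. A tight arc from $i$ to $j$ has $a_i\ge b_j$, so active columns involve only coefficients at nonnegative times.

\begin{definition}\label{def:check}
A solution \emph{passes the success check} if, for every $u\in\R$, the active columns of each diagonal block of $J(u)$ are linearly independent.
\end{definition}

For $u\ge0$ the condition is $\det J(u)\ne0$, and for $u<-\max_jb_j$ it is empty. For constant coefficients the whole check is $\det J\neq0$.

The check permits a method of steps in which $x_j$ runs ahead by $b_j$.

\begin{prop}\label{prop:steps}
\begin{enumerate}
\item[(i)] Let $u_0>0$. Suppose that each $x_j$ is smooth on $[-\tau,u_0+b_j]$, each $F_i[x]$ vanishes on $[0,u_0+a_i]$, and $\det J(u_0)\ne0$. Then $x$ can be extended, by solving an explicit ordinary differential equation, so that the same holds for a larger $u_0$.
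\item[(ii)] A solution that passes the success check is the only solution with its history.
\end{enumerate}
\end{prop}

\begin{proof}
Put $z_j(u)=x_j(u+b_j)$ and $G_i(u)=F_i[x]^{(c_i)}(u+a_i)$. By \eqref{eq:slack} and the chain rule, $G_i(u)$ is a smooth function of $u$, of the $z_j^{(q)}(u)$ with $q\le d_j$, and of derivatives of $z$ at points $\le u-\delta$. Its partial derivative with respect to $z_j^{(d_j)}(u)$ is $J_{ij}(u)$.

(i) For $u<u_0+\delta$ the delayed terms are known. By the implicit function theorem, $G=0$ is locally equivalent to equations that express each $z_j^{(d_j)}$ through $u$ and the $z_k^{(q)}$ with $q<d_k$. The given $z$ solves them to the left of $u_0$, so it continues smoothly to the right. Then $F_i[x]^{(c_i)}$ vanishes near $u_0+a_i$, and so does $F_i[x]$, because it vanishes to the left.

(ii) Suppose that a different solution has the same history. Let $u_0$ be maximal such that the two functions $z$ agree for $u\le u_0$. Components that are not active at $u_0$ agree somewhat further. By block triangularity, the active columns of $J(u_0)$ are independent, so we can select rows in which they form a nonsingular square matrix. These rows satisfy $u_0+a_i\ge0$. As in (i), they give an explicit equation for the active components. Both solutions satisfy it with the same initial values, which contradicts the maximality of $u_0$.
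\end{proof}

\subsection{The Algorithm}

There can be infinitely many labels, and exponentially many with $\vartheta\ge0$. Algorithm~\ref{alg} discards a label whenever it has already found one at the same vertex with at least the same shift and order. Since an array can have infinitely many finite entries, the input includes the largest order $\Lambda$ of interest.

\begin{algorithm}[htb]
\caption{Labeling algorithm for DDAEs}\label{alg}
\begin{algorithmic}[1]
\Require structure $\Theta_1,\dots,\Theta_n$, target $\cT$, bound $\Lambda\in\N_0$
\Ensure $\theta_i^\cT(\ell)$ for all $i$ and all $\ell\le\Lambda$
\Statex \textbf{Step 1:} Assignment
\State find a transversal of largest value; if there is none, \textbf{return} ``structurally singular''
\Statex \textbf{Step 2:} Offsets
\State compute $a,b$ and then $c,d$ as longest path lengths
\Statex \textbf{Step 3:} Labeling
\State $\bar q\gets\Lambda+n\rho$, and $q_i^*\gets-\infty$ for all $i$
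\State put $(j,\eta-h_j,\min\{p-p_j,\bar q\})$ into a queue for each $\Delta_\eta x_j^{(p)}\in\cT$
\While{the queue is not empty}
\State remove a triple $(i,\vartheta,q)$ of highest level
\If{$q>q_i^*$}
\State accept $(i,\vartheta,q)$ and set $q_i^*\gets q$
\State for each arc $e$ from $i$ to some $j$, insert $(j,\vartheta+\sh(e),\min\{q+\ord(e),\bar q\})$
\EndIf
\EndWhile
\State \textbf{return} the maxima \eqref{eq:theta} for $\ell\le\Lambda$, taken over the accepted triples
\end{algorithmic}
\end{algorithm}

\section{Examples}

In the three examples below the target is $\cT_x$. We name the vertices by their equations and call $(\sh(e),\ord(e))$ the weight of an arc.

\subsection{Derivatives that the Pantelides algorithm misses}

Up to the naming of the inhomogeneities, \cite[Example~5.5]{AhrU20} is
\[
x_4+\Delta_{-\tau}x_1=f_1,\qquad \dot x_2-x_1=f_2,\qquad x_2+x_4=f_3,\qquad x_2+\Delta_{-\tau}x_3=f_4.
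\]
The algorithm of \cite{AhrU20} differentiates none of these equations. Step~1 assigns $F_1,F_2,F_3,F_4$ to $x_4,x_1,x_2,x_3$. Apart from loops, the dependence graph consists of the arcs
\[
F_4\xrightarrow{(0,0)}F_3\xrightarrow{(0,0)}F_1\xrightarrow{(-\tau,0)}F_2\xrightarrow{(0,1)}F_3.
\]
The variable $x_3$ gives the label $(F_4,\tau,0)$, and we obtain
\[
\theta_1(\ell)=\theta_3(\ell)=(1-\ell)\tau,\qquad\theta_2(\ell)=-\ell\tau,\qquad\theta_4(0)=\tau,\qquad\theta_4(1)=-\infty.
\]
Thus $F_1,F_3,F_4$ are shifted once, and the unshifted $F_1,F_3$ are differentiated once. The matrix $J$ is triangular with diagonal entries $\pm1$, so the check is passed. Direct elimination confirms the result, since $x_2=\Delta_{-\tau}\dot x_2+f_3-f_1-\Delta_{-\tau}f_2$ and $x_3=\Delta_\tau(f_4-x_2)$.

\subsection{A nonlinear system with three delays}

For arbitrary $\tau_1,\tau_2,\tau_3>0$ consider
\[
x_1(t-\tau_1)+\dot x_2(t)=f_1(t),\qquad g(x_1(t-\tau_3))+x_2(t-\tau_2)=f_2(t),
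\]
and put $\mu=\tau_3-\tau_1-\tau_2$. If $\mu>0$, then $F_i$ is assigned to $x_i$, the check is always passed, and
\[
\theta_1(\ell)=\tau_1-\ell\mu,\qquad\theta_2(\ell)=\tau_1+\tau_2-\max\{\ell-1,0\}\,\mu.
\]
If $\mu\le0$, the other transversal is optimal, and the check reads $g'(x_1(t))\ne0$ for $t\ge0$. No derivative is then needed, and the shifts are $\theta_1(0)=\max\{0,\tau_3-\tau_2\}$ and $\theta_2(0)=\tau_3$.

\subsection{Quadratically many differentiations}\label{sec:quadratic}

For $0\le k<n$ consider
\[
\Delta_{-\tau}x_i=\dot x_{i+1}\quad(i\le k),\qquad x_i=\dot x_{i+1}\quad(k<i<n),\qquad x_n=\Delta_{-\tau}x_{k+1}+f.
\]
The identity is the optimal transversal. The variable $x_1$ and the path $F_1\to\dots\to F_n$ generate the label $(F_n,k\tau,n-1)$. The cycle through $F_{k+1},\dots,F_n$ has weight $(-\tau,n-k-1)$. After $k$ rounds we reach the label $(F_n,0,(k+1)(n-k)-1)$. This derivative does occur in the solution: for zero history and $f$ supported in $(k\tau,\infty)$,
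\[
x_1(t)=\sum_{\nu\ge0}f^{(n-1+\nu(n-k-1))}\big(t+(k-\nu)\tau\big).
\]

\section{Termination and correctness of the new algorithm}

To say what generic means for nonlinear equations, we add affine terms that respect the structure. For $\alpha=((\alpha_i),(\alpha_e))$ in $\mathcal F=C^\infty([0,\infty);\R^{n+m})$ let
\[
F^\alpha_i[x]=F_i[x]+\alpha_i+\sum_{e=(i,j,h,p)}\alpha_e\,\Delta_hx_j^{(p)}.
\]
We give $\mathcal F$ the Whitney $C^\infty$ topology. It is a Baire space, so complements of meagre sets are dense. Running times count additions, subtractions and comparisons.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} terminates after $O(M\log M)$ operations, where $M=|\cT|+m(\Lambda+n\rho)$.
\begin{enumerate}
\item[(i)] If \eqref{eq:DDAE} is structurally singular, the algorithm reports this, and no array is sufficient for $\cT_x$ at any solution.
\end{enumerate}
Otherwise the algorithm returns $\theta_i^\cT(\ell)$ for $\ell\le\Lambda$, and the following hold.
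\begin{enumerate}
\item[(ii)] A solution $x$ passes the success check if and only if, for every target $\cT$, the array $\theta^\cT$ is sufficient for $\cT$ at $x$.
\item[(iii)] For every $F$ there is a meagre set $\mathcal N\subseteq\mathcal F$ with the following property. If $\alpha\notin\mathcal N$, then at every solution of $F^\alpha[x]=0$ that passes the check, and for every target $\cT$,
\begin{equation}\label{eq:least}
\text{an array $\theta$ is sufficient for $\cT$ if and only if $\theta\ge\theta^\cT$.}
\end{equation}
\item[(iv)] For linear equations with constant coefficients, the check is passed and \eqref{eq:least} holds for all targets, provided that $(A_e)$ lies outside a null set in $\R^m$.
\end{enumerate}
\end{theorem}

We prove the theorem in a sequence of lemmata, beginning with the algorithm.

\begin{lemma}\label{lem:alg}
Algorithm~\ref{alg} has the running time and the output stated in Theorem~\ref{thm:main}.
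\end{lemma}

\begin{proof}
The shortest augmenting path method \cite{EdmK72} solves the assignment problem, or finds that there is no transversal, with at most $n$ runs of Dijkstra's algorithm. It only adds, subtracts and compares weights, so it applies to lexicographically ordered pairs. Step~2 takes two runs of the Bellman--Ford algorithm. Both steps fit into the stated bound.

By \eqref{eq:slack}, triples leave the queue in order of nonincreasing level. Hence a rejected triple is \emph{dominated} by an accepted one, meaning that the accepted triple has the same vertex and at least the same shift and order.

The orders accepted at one vertex increase strictly. An accepted triple descends from an initial one along a chain of accepted triples. The initial order is at least $-\rho$, each arc lowers the order by at most $\rho$, and each closed part of the chain raises it. Any walk consists of closed subwalks and at most $n-1$ further arcs, so all accepted orders lie in $[-n\rho,\bar q]$. At most $\Lambda+2n\rho+1$ triples are therefore accepted per vertex. This gives $O(M)$ queue operations, each of cost $O(\log M)$.

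Every queued triple is dominated by a label, so the output is at most $\theta^\cT$. Conversely, let $\ell\le\Lambda$ and $\theta_i^\cT(\ell)>-\infty$. Choose a target variable and a walk $W$ that attain \eqref{eq:theta}, with as few arcs as possible. Follow $W$, truncating the order at $\bar q$ as the algorithm does. By induction along $W$, each resulting triple is dominated by an accepted one. This settles $\ell=0$.

If $\ell\ge1$, every nonempty closed subwalk of $W$ has positive order, since otherwise Lemma~\ref{lem:cycles} would allow us to delete it. So each terminal segment of $W$ has order at least $-(n-1)\rho$. If no truncation occurs, the final order is that of the label. If one occurs, the final order is at least $\bar q-(n-1)\rho$. In both cases it is at least $\ell$.
\end{proof}

\begin{lemma}\label{lem:singular}
If \eqref{eq:DDAE} is structurally singular, then at each solution there is $y\in\cY\setminus\{0\}$ with $Ly=0$.
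\end{lemma}

\begin{proof}
We first show that a homogeneous system of linear ordinary differential equations with smooth coefficients on an open interval $I$, and with more unknowns than equations, has a nonzero solution in $C_c^\infty(I)$. Shrink $I$ until each operator in the first equation is zero or has a leading coefficient without zeros. Suppose that two of them, acting on $y_1$ and $y_2$, are nonzero and have orders $k_1\ge k_2$. A substitution $y_2=\tilde y_2-g\,y_1^{(k_1-k_2)}$ cancels the leading term of the first, and it is invertible on $C_c^\infty(I)$. After finitely many repetitions, the first equation contains at most one unknown. Set that unknown to zero and use induction on the number of equations.

By Hall's theorem, some set $V$ of unknowns occurs only in a set $U$ of equations with $|U|<|V|$. By \eqref{eq:cubes}, there is a cube $K$ with $|U||K'|<|V||K|$. Choose $I$ such that the intervals $I+\eta$, $\eta\in K'$, are disjoint and lie in $(0,\infty)$. Put $y_j=0$ for $j\notin V$, and $y_j=\sum_{\eta\in K}\Delta_{-\eta}y_{j,\eta}$ with $y_{j,\eta}\in C_c^\infty(I)$ for $j\in V$. Then $Ly=0$ is a system of $|U||K'|$ ordinary differential equations on $I$ for $|V||K|$ unknowns, and the first part applies.
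\end{proof}

From now on the DDAE is structurally nonsingular.

\begin{lemma}\label{lem:suff}
If $x$ passes the success check, then $\theta^\cT$ is sufficient for $\cT$ at $x$.
\end{lemma}

\begin{proof}
Fix $T_*$, and let $y\in\cY$ and $T\le T_*$. For a label $\mu=(i,\vartheta,q)$ put
\[
Y_\mu(T)=y_i^{(q+p_i)}(T+\vartheta+h_i),\qquad R_\mu(T)=(Ly)_i^{(q)}(T+\vartheta).
\]
For $e=(i,j,h,p)$, let $\mu e$ be the label obtained by appending $e$. Then $Y_{\mu e}(T)=y_j^{(q+p)}(T+\vartheta+h)$. Summing over the arcs that leave $i$, Lemma~\ref{lem:leibniz} gives
\begin{equation}\label{eq:row}
\Big|R_\mu(T)-\sum_eA_e(T+\vartheta)\,Y_{\mu e}(T)\Big|\le C\sum_e\int_{-\infty}^T|Y_{\mu e}|.
\end{equation}
Moreover, $|R_\mu(T)|\le C\|Ly\|_{\theta^\cT,T}$. This follows from $\vartheta\le\theta_i^\cT(q)$ if $q\ge0$, and from $\vartheta\le\theta^\cT_i(0)$ by integration if $q<0$.

If $\vartheta-a_i<-T_*-\max_ka_k$, then $Y_\mu(T)=0$. Among the other labels, call $(i,\vartheta,q)$ \emph{top} if $q$ is maximal for the given $i$ and $\vartheta$. There are finitely many top labels. Let $Y$ be the vector of their functions $Y_\mu$. It vanishes to the left of a point that does not depend on $y$. For a label $\mu$ that is not top, $Y_\mu$ is zero or an iterated integral of a component of $Y$, so
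\begin{equation}\label{eq:nontop}
|Y_\mu(T)|\le C\int_{-\infty}^T|Y|.
\end{equation}
Below, these estimates are used for finitely many labels only.

Tight arcs preserve the level. The top labels therefore split into groups, each with one label at every vertex of a block $B$ and with a common level $(\lambda_1,\lambda_2)$. List the groups by increasing level. Within one level, list a block after all other blocks that it reaches by tight arcs.

Consider \eqref{eq:row} for the labels of one group, and put $u=T+\lambda_1$. The tight arcs inside $B$ contribute $J_B(u)\xi$. Here $J_B$ is the diagonal block of $J$, and $\xi_j=y_j^{(d_j+\lambda_2)}(u+b_j)$, $j\in B$, are the components of $Y(T)$ in this group. They vanish unless $j$ is active at $u$. The pairs $(u,\xi)$ with this property, $|\xi|=1$ and $u\le T_*+\lambda_1$ form a compact set. The success check thus yields $\gamma>0$ with
\begin{equation}\label{eq:gamma}
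|J_B(u)\xi|\ge\gamma|\xi|.
\end{equation}
Every other arc leads to an earlier group or to a label that is not top. Induction over the groups gives
\[
|Y(T)|\le C\|Ly\|_{\theta^\cT,T}+C\int_{-\infty}^T|Y|.
\]
The seminorm is nondecreasing in $T$, so Gronwall's inequality implies $|Y(T)|\le C\|Ly\|_{\theta^\cT,T}$. Each target variable is $Y_\mu$ for the label of an empty walk. Together with \eqref{eq:nontop}, this proves \eqref{eq:lin}.

The constant depends on the coefficients only through $\gamma$ and bounds for finitely many of their derivatives on a compact interval. Now $F[x+y]=\bar Ly$, where $\bar L$ has the same arcs as $L$, and its coefficients are the partial derivatives of $F$ along $x+\kappa y$, averaged over $\kappa\in[0,1]$. If $N$ is large and $\|y\|_{C^N[0,N]}$ is small, these coefficients obey uniform bounds of the same kind and satisfy \eqref{eq:gamma} with $\gamma/2$. The estimate for $\bar L$ is \eqref{eq:suff}.
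\end{proof}

\begin{lemma}\label{lem:converse}
If $x$ fails the success check, then there is a target $\cT$ for which $\theta^\cT$ is not sufficient at $x$.
\end{lemma}

\begin{proof}
There are $u$, a block $B$ and a vector $\xi\ne0$, supported on the active indices in $B$, such that $(J(u)\xi)_i=0$ for $i\in B$. The same holds for every $i\notin B$ that $B$ reaches by tight arcs, because no tight arc leads from such an $i$ into $B$. Choose $k$ with $\xi_k\ne0$ and let $\cT=\{\Delta_{b_k}x_k^{(d_k+1)}\}$. Its initial label has level $(0,1)$. Hence $\theta^\cT_i(\ell)$ equals $a_i$ or is at most $a_i-\delta$. In the first case, either $\ell\le c_i$, or $\ell=c_i+1$ and $B$ reaches $i$ by tight arcs.

Let $D=\max_jd_j$, and take $\psi\in C_c^\infty(0,2)$ with $\psi^{(D+1)}(1)=1$. For $0<\eps<\delta$ put $T=u+\eps$ and
\[
y_j(t)=\xi_j\,\eps^{d_j+1}\,\psi^{(D-d_j)}\big((t-u-b_j)/\eps\big).
\]
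Then $y\in\cY$ and $y_k^{(d_k+1)}(T+b_k)=\xi_k$. By \eqref{eq:slack}, $(Ly)_i(t)=0$ for $t\le u+a_i$, and only arcs of zero slack contribute on $[u+a_i,T+a_i]$. On that interval, $(Ly)_i^{(\ell)}=O(\eps)$ for $\ell\le c_i$, and
\[
(Ly)_i^{(c_i+1)}(t)=(J(u)\xi)_i\,\psi^{(D+1)}\big((t-u-a_i)/\eps\big)+O(\eps).
\]
So $\|Ly\|_{\theta^\cT,T}=O(\eps)$, and \eqref{eq:lin} fails as $\eps\to0$.
\end{proof}

For minimality we follow a rapid oscillation through the system. Let $S\subseteq H$ be the set of finite sums of slacks, including $0$. Its bounded subsets are finite. For finitely many amplitudes $\phi^s$, $s\in S$, and a parameter $\zeta$, consider
\begin{equation}\label{eq:ansatz}
y_j(u+b_j)=\zeta^{-d_j}\sum_s\mathrm e^{\zeta(u-s)}\phi_j^s(u-s).
\end{equation}
Using \eqref{eq:slack}, we find
\begin{equation}\label{eq:image}
(Ly)_k(u+a_k)=\zeta^{-c_k}\sum_s\mathrm e^{\zeta(u-s)}\sum_{s'\le s}(P_{s,s'}\phi^{s'})_k(u-s),
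\end{equation}
where
\[
(P_{s,s'}\phi)_k(u)=\sum_{\substack{e=(k,j,h,p)\\ s(e)=s-s'}}A_e(u+s+a_k)\,\zeta^{r(e)}\,(1+\zeta^{-1}\partial_u)^p\phi_j(u).
\]
In particular, $P_{s,s}=J(u+s)+O(\zeta^{-1})$. Suppose that $\det J$ has no zero on $(0,\infty)$. Fix an index $i$, with unit vector $\mathbf e_i$, and a smooth function $\chi$ on $(0,\infty)$. The triangular system
\begin{equation}\label{eq:formal}
P_{0,0}\phi^0=\zeta^{c_i}\chi\,\mathbf e_i,\qquad\sum_{s'\le s}P_{s,s'}\phi^{s'}=0\quad(0<s\in S)
\end{equation}
then has a unique solution in formal Laurent series in $\zeta^{-1}$ with smooth coefficients. Each coefficient is a linear differential expression in $\chi$.

Take $\chi=1$. For a walk $W$ from $j$ to $i$ and $p\in\N_0$, let $\omega_{W,p}(u)$ be the coefficient of $\zeta^{c_i+r(W)}$ in $(1+\zeta^{-1}\partial_u)^p\phi_j^{s(W)}(u)$. Multiplying it by a suitable product of determinants $\det J(u+s)$ gives a polynomial $Q_{W,p}[A](u)$ in finitely many values $A_e^{(q)}(u+\eta)$ with $0\le\eta\in H$. These countably many polynomials depend only on the structure. We call a solution \emph{nondegenerate} if no $Q_{W,p}[A]$ vanishes identically on $(0,\infty)$.

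\begin{lemma}\label{lem:min}
Let $x$ be nondegenerate and pass the success check. If $\theta$ is sufficient for $\cT$ at $x$, then $\theta\ge\theta^\cT$.
\end{lemma}

\begin{proof}
Suppose that $\theta_i(\ell)<\theta_i^\cT(\ell)$. Then some $\Delta_\eta x_j^{(p)}\in\cT$ and some walk $W$ generate a label $(i,\vartheta,q)$ with $\vartheta>\theta_i(\ell)$, where $\ell=0$ or $q\ge\ell$. Choose $u_0>0$ with $\omega_{W,p}(u_0)\ne0$, and put $T=u_0+a_i-\vartheta$. The formula for the level of a label gives
\begin{equation}\label{eq:match}
T+\eta=u_0+s(W)+b_j,\qquad q=p-d_j+c_i+r(W).
\end{equation}

Fix $s_*\ge\max\{s(W),\,T+\max_k\theta_k(0)\}$. Choose an open interval $I\subseteq(0,\infty)$ around $u_0$ so short that the intervals $I+s$ with $s\in S$, $s\le s_*$, are disjoint, and that $I+a_i$ lies to the right of $T+\theta_i(\ell)$. Solve \eqref{eq:formal} with some $\chi\in C_c^\infty(I)$ that equals $1$ near $u_0$. Keep the amplitudes with $s\le s_*$ and drop their powers below $\zeta^{-N}$. Insert them into \eqref{eq:ansatz} with $\zeta=\mathrm i\lambda$. The resulting smooth function $y$ is supported in $(0,\infty)$.

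Let $N$ be large. By \eqref{eq:match}, $y_j^{(p)}(T+\eta)$ is $\mathrm e^{\zeta u_0}$ times a Laurent polynomial in $\zeta$ whose coefficient at $\zeta^q$ is $\omega_{W,p}(u_0)$. Its modulus is therefore at least a positive multiple of $\lambda^q$ as $\lambda\to\infty$.

In \eqref{eq:image}, the terms with $s>s_*$ are supported at times that $\|\cdot\|_{\theta,T}$ does not involve. The truncation contributes $O(\lambda^{q-1})$ to this seminorm if $N$ is large enough. What remains is $\mathrm e^{\zeta(t-a_i)}\chi(t-a_i)$ in the $i$th component. By the choice of $I$, only its derivatives of order below $\ell$ enter the seminorm. There are none if $\ell=0$, and otherwise they are $O(\lambda^{\ell-1})=O(\lambda^{q-1})$. Thus $\|Ly\|_{\theta,T}=O(\lambda^{q-1})$, which contradicts \eqref{eq:lin}.
\end{proof}

\begin{lemma}\label{lem:positive}
For each $W$ and $p$ there are constant coefficients $A$ with $\det J\neq0$ and $Q_{W,p}[A]\ne0$.
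\end{lemma}

\begin{proof}
Put $A_e=1$ on the tight loops, and $A_e=-\kappa$ with $\kappa=1/(2n)$ on all other arcs. For $\chi=1$ the solution of \eqref{eq:formal} does not depend on $u$, so $\partial_u$ may be omitted. Neumann series show that $J^{-1}$, and then $P_{s,s}^{-1}$, have nonnegative coefficients. So does $-P_{s,s'}$ for $s'<s$, and hence so does every $\phi^s$.

Equation \eqref{eq:formal} now gives the coefficientwise inequalities $\phi_i^0\ge\zeta^{c_i}$ and
\[
\phi_k^{s+s(e)}\ge\kappa\,\zeta^{r(e)}\phi_{k'}^{s}
\]
for every arc $e$ from $k$ to $k'$ other than a tight loop. Delete the tight loops from $W$, which changes neither $s(W)$ nor $r(W)$. Applying the inequalities backwards along $W$ yields $\omega_{W,p}>0$.
\end{proof}

For a nonlinear equation the coefficients depend on the solution, and the solutions can form an infinite-dimensional family. The next lemma excludes degeneracy for all of them at once, by counting dimensions on a large cube in $H$.

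\begin{lemma}\label{lem:generic}
The set of $\alpha\in\mathcal F$ for which $F^\alpha[x]=0$ has a degenerate solution is meagre.
\end{lemma}

\begin{proof}
It suffices to treat one polynomial $Q=Q_{W,p}$, which is nonzero by Lemma~\ref{lem:positive}. Let $Q$ involve derivatives of order at most $N_0$ and shifts in a cube $K_0$. Let $K$ be a cube that is the disjoint union of translates $K_0+\eta_1,\dots,K_0+\eta_k$. Since $k=|K|/|K_0|$, by \eqref{eq:cubes} we can fix $K$ and then $N>N_0$ so large that
\begin{equation}\label{eq:count}
n(N+\rho)|K'|-k(N-N_0)<nN|K|.
\end{equation}

Suppose that $F^\alpha[x]=0$ and that the coefficients $A$ of the linearization of $F^\alpha$ at $x$ satisfy $Q[A]=0$ on $(0,\infty)$. Start with an open interval $I$ such that $I+K'$ and all $I+\eta_\nu$ lie in $(0,\infty)$. For $\nu=1,\dots,k$ in turn, consider the nonzero polynomials among $Q$ and its iterated partial derivatives that vanish along $A$ on $I'+\eta_\nu$ for some open subinterval $I'\subseteq I$. Let $Q_\nu$ be one of least degree, and replace $I$ by $I'$.

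The polynomial $Q_\nu$ is not constant. By minimality, one of its first partial derivatives does not vanish identically along $A$ on $I+\eta_\nu$. So the linearization of $Q_\nu[A](u+\eta_\nu)$ is a nonzero linear differential operator in the variations of the functions $A_e(u+\eta)$, $\eta\in K_0+\eta_\nu$. Shrink $I$ so that one of its coefficients of highest order has no zeros.

Now take a rational $u\in I$, and write $\mathrm j_ug=(g^{(q)}(u+\eta))_{0\le q<N,\,\eta\in K}$. The total derivatives of $Q_\nu[A](u+\eta_\nu)$ of orders $0,\dots,N-N_0-1$ are polynomials that vanish at $\mathrm j_uA$. Their differentials there are linearly independent. Indeed, for fixed $\nu$ they are the successive derivatives of the operator just described, and so have distinct orders. For different $\nu$ they involve disjoint sets of variables. Thus $\mathrm j_uA$ lies in the manifold of regular common zeros of these polynomials, which has dimension $mN|K|-k(N-N_0)$.

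The identities
\[
\alpha_e=A_e-\frac{\partial F_i}{\partial(\Delta_hx_j^{(p)})}[x],\qquad\alpha_i=-F_i[x]-\sum_{e=(i,j,h,p)}\alpha_e\,\Delta_hx_j^{(p)}
\]
express $\mathrm j_u\alpha\in\R^{(n+m)N|K|}$ as a smooth function of $\mathrm j_uA$ and of the numbers $x_j^{(q)}(u+\eta)$ with $q<N+\rho$, $\eta\in K'$. By \eqref{eq:count}, $\mathrm j_u\alpha$ lies in the smooth image of a manifold of dimension less than $(n+m)N|K|$. This image is a countable union of compact null sets, hence meagre. The map $\mathrm j_u$ is continuous and open on $\mathcal F$, so the preimage is meagre too. It depends only on $u$ and $Q_1,\dots,Q_k$, for which there are countably many choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time and the output are given by Lemma~\ref{lem:alg}. Part (i) follows from Lemma~\ref{lem:singular} and \eqref{eq:lin}. Part (ii) combines Lemmata~\ref{lem:suff} and~\ref{lem:converse}. An array above a sufficient one is sufficient, so Lemmata~\ref{lem:suff} and~\ref{lem:min} give \eqref{eq:least} at every nondegenerate solution that passes the check. Part (iii) now follows from Lemma~\ref{lem:generic}. For constant coefficients, $\det J$ and the $Q_{W,p}$ are countably many nonzero polynomials on $\R^m$ by Lemma~\ref{lem:positive}, which proves (iv).
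\end{proof}

Part (iv) shows in particular that $\theta^\cT$ does not depend on the choice of the optimal transversal. We next determine how large the array can be for the class considered in \cite{AhrU20}.

\begin{theorem}\label{thm:bounds}
Let \eqref{eq:first} be structurally nonsingular, and let $\cT$ be $\cT_x$ or $\cT_*$. Then $\theta_i^\cT(0)\le n\tau$, and
\[
\theta_i^\cT(\ell)\ge0\quad\text{implies}\quad\ell\le\lfloor(n+1)^2/4\rfloor-1.
\]
Both bounds are attained for every $n$. All nonnegative entries of $\theta^\cT$ are determined in $O(nm\log(2n))$ operations.
\end{theorem}

\begin{proof}
Since $b_j,d_j\ge0$, we have $\theta^{\cT_x}\le\theta^{\cT_*}$, so it suffices to bound the latter. Call a vertex $j$ delayed if $h_j=-\tau$, and let $k$ be the number of delayed vertices. As $a_i$ is attained on a simple path, $\theta_i^{\cT_*}(0)=a_i\le k\tau$.

By the definition of $c$, each label of $\cT_*$ has the form $(i,a_j+\sh(W),\ord(W))$ for a walk $W$ from some $j$ to $i$. Decompose $W$ into a simple path $W_0$ from $j$ to $i$ and simple cycles. Then $\ord(W_0)\le n-1$ and $a_j+\sh(W_0)\le a_i\le k\tau$. If the label has nonnegative shift, at most $k$ of the cycles have negative shift. The others have nonpositive order by Lemma~\ref{lem:cycles}.

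A simple cycle through $k'$ delayed vertices has at most $n-k+k'$ arcs. If its shift is negative, at least $k'+1$ of them have $h=-\tau$, and these have nonpositive order. The order of the cycle is then at most $n-k-1$. So the order of the label is at most
\[
n-1+k\max\{n-k-1,0\}\le n-1+\lfloor(n-1)^2/4\rfloor=\lfloor(n+1)^2/4\rfloor-1.
\]

The example in Section~\ref{sec:quadratic} with $k=\lfloor(n-1)/2\rfloor$ attains this bound. The system $\Delta_{-\tau}x_i=x_{i+1}$ for $i<n$, $\Delta_{-\tau}x_n=f$, attains the shift $n\tau$.

For the running time, take $\Lambda=n^2$ and stop when the first component of the level drops below $-n\tau$. Triples accepted at one vertex have distinct shifts, so at most $n+1$ are accepted per vertex. They determine the required entries through \eqref{eq:theta}.
\end{proof}

Definition~\ref{def:array} charges for every derivative on which the solution depends. In the reformulations of \cite{HaM16,AhrU20}, derivatives of $x(t-\tau)$ are instead regarded as known. We show that minimality is intractable under that convention.

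Let \eqref{eq:first} be linear with constant coefficients. Call $(\ell_1,\dots,\ell_n)\in\N_0^n$ \emph{regularizing} if linear combinations of the equations $\Delta_{\nu\tau}F_i^{(\ell)}$, with $\nu\in\N_0$ and $\ell\le\ell_i$, give a system
\[
\hat E\dot x(t)=\hat Ax(t)+g(t)
\]
with a regular $n\times n$ pencil $(\hat E,\hat A)$ of index at most one. Here $g$ may contain shifts and derivatives of the inhomogeneity, as well as $x(t-\tau)$ and its derivatives.

\begin{theorem}\label{thm:NP}
Minimizing $\sum_i\ell_i$ over the regularizing vectors is NP-hard, even for systems that have coefficients in $\{0,\pm1\}$ and pass the success check.
\end{theorem}

\begin{proof}
We reduce from minimum vertex cover, which is NP-hard \cite{Kar72}. Take a graph with edges $\{v_k,v_k'\}$, $k=1,\dots,N$. Introduce an unknown $\mathsf y_v$ for each vertex, unknowns $\mathsf u_k,\mathsf z_k,\mathsf w_k$ for each edge, and the equations
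\[
\mathsf y_v=\ast,\qquad\mathsf u_k-\mathsf y_{v_k}=\ast,\qquad\mathsf u_k-\mathsf y_{v_k'}-\Delta_{-\tau}\mathsf z_k=\ast,\qquad\mathsf w_k-\dot{\mathsf u}_k=\ast,
\]
where each $\ast$ is an inhomogeneity. The system is triangular and passes the check. We claim that the minimum is $N$ plus the size of a smallest vertex cover.

Given a cover $U$, differentiate the first equation for each $v\in U$. For each $k$, differentiate one of the two middle equations that contains a vertex of $U$. Together with the undifferentiated equations and their shifts, these determine $x(t)$ algebraically. This uses $N+|U|$ differentiations.

Conversely, take a regularizing vector. Let $\mathcal D$ be the homogeneous linear system for $(\dot{\mathsf y},\dot{\mathsf u})$ formed by the first derivatives of those equations of the first three types that have $\ell_i\ge1$, with the delayed terms set to zero. Given a solution of $\mathcal D$, let $\omega'\in\R^n$ carry it in the $(\mathsf y,\mathsf u)$-components, and let $\omega\in\R^n$ carry $\dot{\mathsf u}$ in the $\mathsf w$-components. All other components are zero.

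Each of the assignments $(x,\dot x,\ddot x)(t)=(\omega,\omega',0)$ and $(0,\omega,\omega')$, with all other shifts and derivatives zero, satisfies every available homogeneous equation. Hence $\hat A\omega=\hat E\omega'$ and $\hat E\omega=0$. For a regular pencil of index at most one, the Weierstrass form shows that this implies $\omega=0$.

So $\mathcal D$ forces $\dot{\mathsf u}=0$. Let $U$ be the set of $v$ for which it forces $\dot{\mathsf y}_v=0$. Each $\dot{\mathsf u}_k$ must occur in an equation of $\mathcal D$, and this puts an endpoint of the $k$th edge into $U$. Thus $U$ is a cover, and $\sum_i\ell_i\ge\operatorname{rank}\mathcal D\ge N+|U|$.
\end{proof}

Finally, no method that sees only the structure can dispense with the genericity in Theorem~\ref{thm:main}.

\begin{example}
For all $\beta\ne0$, the systems
\[
x_1=\dot x_2+\beta\dot x_3+f_1,\qquad x_2=x_3+f_2,\qquad x_3=f_3
\]
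have the same structure and pass the success check. Since $x_1=f_1+\dot f_2+(1+\beta)\dot f_3$, the third equation has to be differentiated for the target $\cT_x$ if and only if $\beta\ne-1$.
\end{example}

\section{Summary}

Algorithm~\ref{alg} computes in polynomial time which shifts and derivatives of the equations \eqref{eq:DDAE} are needed for a given set of variables. It succeeds under the same structural condition as the algorithm of \cite{AhrU20}, and it allows arbitrary orders and incommensurate delays. By Theorem~\ref{thm:main}, its output is valid for all targets precisely when the Jacobian check is passed, and it is then the least valid answer for generic equations. Theorem~\ref{thm:bounds} gives the sharp worst case for first-order equations with one delay, and Theorem~\ref{thm:NP} shows that minimization becomes NP-hard when derivatives of the past are free.

The analysis concerns smooth solutions and constant delays. A failure of the structural analysis is detected by the check, but we do not address how to transform such a system into one that passes it.

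\end{document}
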